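\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\TN}{\mathrm{TN}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Einstein--Weyl structures on spin $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine which closed simply connected spin $4$-manifolds carry an Einstein--Weyl structure that does not come from an Einstein metric: they are exactly $S^4$ and the connected sums of copies of $S^2\times S^2$. In particular, the second Betti number can be arbitrarily large. We also obtain examples, on infinitely many of these manifolds, whose symmetry group has the least possible dimension, namely one. The structures come in families which collapse to the round $3$-sphere while Taub--NUT spaces bubble off.
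\end{abstract}

\tableofcontents

\section{Introduction}

Einstein--Weyl structures are a conformally invariant generalization of Einstein metrics, in which the Levi-Civita connection is replaced by a torsion-free connection preserving only the conformal class. On a compact manifold, any such structure which is not Einstein has a continuous symmetry. In dimension $4$ this leaves a short list of candidates among simply connected manifolds, and the basic existence problem is to decide which of them occur. We solve this problem for spin manifolds by showing that all the candidates do.

\subsection{Einstein--Weyl structures}

A Weyl structure on a $4$-manifold $M$ is a conformal class together with a torsion-free connection $D$ preserving it. For each metric $g$ in the class there is a $1$-form $\theta$ with $Dg=-2\theta\otimes g$, and the symmetric part of the Ricci tensor of $D$ is
\begin{equation}\label{eq:RicD}
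\Ric^D_{\mathrm{sym}}=\Ric(g)-2(\nabla\theta)_{\mathrm{sym}}+2\theta\otimes\theta+(d^*\theta-2|\theta|^2)g.
\end{equation}
The structure is \emph{Einstein--Weyl} if \eqref{eq:RicD} is pointwise a multiple of $g$; see \cite{CP} for a survey. If $d\theta=0$ then $D$ is locally the Levi-Civita connection of an Einstein metric, and globally so when $M$ is simply connected. We call the structure \emph{strict} if $d\theta\not\equiv0$.

When $M$ is closed, Gauduchon \cite{Gauduchon} showed that the conformal class contains a metric with $d^*\theta=0$, unique up to a constant factor. Tod \cite{Tod} proved that for an Einstein--Weyl structure the dual of $\theta$ is then a Killing field, and used this to classify the compact examples in dimension $3$. Pedersen--Swann \cite{PS} constructed examples in higher dimensions on circle bundles and $2$-sphere bundles. In dimension $4$, Pedersen--Poon--Swann \cite{PPS} extended the Hitchin--Thorpe inequality $2\chi\geq3|\tau|$ to Einstein--Weyl structures.

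The closest earlier work is that of Madsen--Pedersen--Poon--Swann \cite{MPPS}, who classified the compact Einstein--Weyl $4$-manifolds whose symmetry group has dimension at least $4$. The strict simply connected ones live on
\begin{equation}\label{eq:list}
S^4,\qquad \mathbb{CP}^2,\qquad S^2\times S^2,\qquad \mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2.
\end{equation}
To our knowledge, no other closed simply connected $4$-manifold has been shown to carry a strict structure. It has also been open whether infinitely many do, and whether the Killing field in Tod's theorem can be the only infinitesimal symmetry in dimension $4$.

\subsection{Summary}

We write $\#_k(S^2\times S^2)$ for the connected sum of $k$ copies of $S^2\times S^2$, meaning $S^4$ if $k=0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ be a closed simply connected spin $4$-manifold. The following are equivalent.
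\begin{itemize}
\item[(a)] $M$ admits a strict Einstein--Weyl structure.
\item[(b)] $M$ admits a non-trivial smooth circle action.
\item[(c)] $M$ is diffeomorphic to $\#_k(S^2\times S^2)$ for some $k\geq0$.
\end{itemize}
Each of these manifolds carries infinitely many inequivalent strict Einstein--Weyl structures.
\end{theorem}

\noindent The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) follow from known results, so the content of the theorem is existence. It is new for all $k\geq2$. The same construction answers the question about symmetries.

\begin{theorem}\label{thm:sym}
For every $m\geq2$ there are strict Einstein--Weyl structures on $\#_{2m^2-1}(S^2\times S^2)$ whose symmetry group is $1$-dimensional.
\end{theorem}

\noindent We start in \S\ref{sec:equations} from the non-strict structure on $S^3\times S^1$, which exists for every length of the circle. In \S\ref{sec:approx} we make the circle short, twist it into a bundle over the complement of finitely many points of $S^3$, and close it off at each point with a copy of Taub--NUT space. In \S\ref{sec:linear} we invert the linearized equation uniformly as the circle shrinks, using a vanishing result proved in Appendix \ref{app:TN}. The approximate solutions are corrected to exact ones in \S\ref{sec:solutions}; see Theorem \ref{thm:glue} for the precise statement.

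Several ingredients come from other settings. Gluing ALF spaces into a collapsing circle bundle is the method used by Foscolo \cite{Foscolo} for Ricci-flat metrics on the K3 surface. Metrics of positive Ricci curvature on $\#_k(S^2\times S^2)$ were built from short circles by Anderson \cite{Anderson} and Sha--Yang \cite{ShaYang}, without solving an equation. The Bianchi gauge is taken from the theory of Einstein metrics \cite{Biquard}, and proving weighted estimates by a blow-up argument is standard in gluing problems.

\section{The $U(1)$-invariant equations}\label{sec:equations}

In \S\ref{ss:eq} we write down the equation to be solved and its Bianchi identity. In \S\ref{ss:models} we describe the two models from which our solutions are assembled. Laplacians are non-negative throughout.

\subsection{The equation in the Gauduchon gauge}\label{ss:eq}

Fix a vector field $K$ on $M$. For a metric $g$ put $K^\flat=g(K,\cdot)$ and
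$$Q(g)=2\big(g(K,K)\,g-K^\flat\otimes K^\flat\big).$$
We look for a metric $g$ for which $K$ is Killing, and a constant $c$, such that
\begin{equation}\label{eq:EW}
\Ric(g)-Q(g)=c\,g.
\end{equation}
By \eqref{eq:RicD}, the Weyl structure with $\theta=K^\flat$ then has $\Ric^D_{\mathrm{sym}}=cg$. So it is Einstein--Weyl, with Gauduchon metric $g$.

Let $\delta=-\mathrm{div}$, let $\delta^*W=(\nabla W)_{\mathrm{sym}}$, and let $\beta_gh=\delta h+\frac12d\,\tr\, h$ be the Bianchi operator. We shall use the standard formulae \cite{Besse,Biquard}
\begin{equation}\label{eq:standard}
\frac{d}{ds}\Big|_{s=0}\Ric(g+sh)=\tfrac12\Delta_Lh-\delta^*\beta_gh,\qquad
2\beta_g\delta^*W=\Box_gW:=\nabla^*\nabla W-\Ric(W),
\end{equation}
where $\Delta_L$ is the Lichnerowicz Laplacian.

\begin{lemma}\label{lem:bianchi}
If $K$ is Killing for $g$ and $c$ is constant, then $\beta_g(\Ric(g)-Q(g)-cg)=0$.
\end{lemma}
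\begin{proof}
Both $\Ric(g)$ and $g$ lie in the kernel of $\beta_g$. Since $K$ is Killing, $\delta(K^\flat\otimes K^\flat)=-\nabla_KK^\flat=\frac12d|K|^2$. Hence $\delta Q(g)=-3\,d|K|^2$, while $\tr\,Q(g)=6|K|^2$.
\end{proof}

\noindent After gauge fixing, the linearization of the left-hand side of \eqref{eq:EW} will be
\begin{equation}\label{eq:L}
L_gh=\tfrac12\Delta_Lh-2\big(h(K,K)g+|K|^2h-h(K,\cdot)\otimes K^\flat-K^\flat\otimes h(K,\cdot)\big).
\end{equation}

\subsection{The model spaces}\label{ss:models}

\subsubsection{The product}

Let $g_S$ be the unit round metric on $S^3$. On $S^3\times\R$ set
$$\bar g=g_S+dt^2,\qquad K=\partial_t.$$
Then $\Ric(\bar g)=2g_S=Q(\bar g)$, so \eqref{eq:EW} holds with $c=0$.

\subsubsection{Taub--NUT space}\label{sss:TN}

Let $x:\R^4\to\R^3$ be the Hopf map, normalized so that $r=|x|$ is half the squared norm on $\R^4$. Both $x$ and $r$ are smooth on $\R^4$. Let $T$ generate the Hopf action with period $2\pi$, and let $\eta$ be the standard connection form on $\R^4\setminus\{0\}$. Thus $\eta(T)=1$ and $d\eta=\frac12dA$, where $dA$ is the area form of the unit $2$-sphere, pulled back radially. In Gibbons--Hawking form \cite{GH}, the Taub--NUT metric is
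$$g_{\TN}=V|dx|^2+V^{-1}\eta^2,\qquad V=1+\frac1{2r},\qquad d\eta=-*dV.$$
It is smooth, complete and hyperk\"ahler on $\R^4$, and $|\nabla^j\Rm|=O(r^{-3-j})$. Multiplying it by $\epsilon^2$ and dilating $x$ by $\epsilon$ gives
$$g_{\TN,\epsilon}=\Big(1+\frac{\epsilon}{2r}\Big)|dx|^2+\epsilon^2\Big(1+\frac{\epsilon}{2r}\Big)^{-1}\eta^2.$$

\section{Approximate solutions}\label{sec:approx}

We choose the points at which to glue in \S\ref{ss:config} and build the associated $4$-manifolds in \S\ref{ss:manifold}. The approximate metrics are defined in \S\ref{ss:metric}, and their error is estimated in \S\ref{ss:norms}.

\subsection{Configurations of points}\label{ss:config}

A \emph{configuration} is a non-empty finite set $P\subset S^3$ with charges $q:P\to\{\pm1\}$ of sum zero. Let $\Gamma\subset O(4)$ be the compact group of isometries preserving $P$ and $q$. We call the configuration \emph{admissible} if:
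\begin{itemize}
\item[(i)] $\Gamma$ contains an element of determinant $-1$;
\item[(ii)] for each $p\in P$, the stabilizer $\Gamma_p^+$ of $p$ in $\Gamma\cap SO(4)$ fixes no non-zero vector in $T_pS^3$.
\end{itemize}
In the examples we view $S^3\subset\mathbb{C}^2$, with coordinates $(z,w)$. In both, (i) holds because $(z,w)\mapsto(\bar z,w)$ lies in $\Gamma$.

\begin{example}\label{ex:circle}
For $n\geq1$ take the $2n$ points $(e^{i\pi j/n},0)$, with charges $(-1)^j$. At $p=(\zeta,0)$ the group $\Gamma_p^+$ contains
$$(z,w)\mapsto(z,-w)\quad\text{and}\quad(z,w)\mapsto(\zeta^2\bar z,\bar w).$$
The first map fixes only the line in $T_pS^3$ spanned by $(i\zeta,0)$, and the second reverses it. So the configuration is admissible.
\end{example}

\begin{example}\label{ex:torus}
For $m\geq2$ take the $4m^2$ points $(e^{i\pi j/m},e^{i\pi l/m})/\sqrt2$, with charges $(-1)^{j+l}$. At $p=(\zeta,\xi)/\sqrt2$ the group $\Gamma_p^+$ contains
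$$(z,w)\mapsto(\zeta^2\bar z,\xi^2\bar w)\quad\text{and}\quad(z,w)\mapsto(\zeta\xi^{-1}w,\xi\zeta^{-1}z).$$
The first map fixes only the line in $T_pS^3$ spanned by $(\zeta,-\xi)$, and the second reverses it. So this configuration is also admissible.
\end{example}

\subsection{The manifolds}\label{ss:manifold}

Fix an admissible configuration. Let $r$ be the distance to $P$ in $S^3$, and choose $r_0>0$ so that the balls of radius $3r_0$ about the points of $P$ are disjoint.

As the charges sum to zero, there is a closed $2$-form $F$ on $S^3\setminus P$ which equals $\frac12q(p)\,dA$ within distance $2r_0$ of each $p\in P$. Here $dA$ is taken in oriented normal coordinates. By averaging we arrange that $\gamma^*F=\det(\gamma)F$ for $\gamma\in\Gamma$. The periods of $F/2\pi$ are integers, so there is a circle bundle over $S^3\setminus P$, with generator $T$ of period $2\pi$, and a connection form $\eta$ with $d\eta=F$.

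Near each $p$ choose normal coordinates $x$, oriented so that $F=\frac12dA$. A connection on a circle bundle over a simply connected base is determined up to isomorphism by its curvature. We may therefore identify our bundle and connection near $p$ with those of \S\ref{sss:TN}. Adding the origin of $\R^4$ at each $p$ yields a closed manifold $M_P$ with a circle action, whose fixed points correspond to $P$.

For the same reason, each $\gamma\in\Gamma$ has lifts to the bundle which multiply both $T$ and $\eta$ by $\det\gamma$, and any two lifts differ by the circle action. Near the fixed points these lifts preserve the flat metric $(2r)^{-1}|dx|^2+2r\eta^2$ of $\R^4$, so they extend smoothly to $M_P$. Let $G$ be the group of all such lifts, so that $G/U(1)=\Gamma$.

To identify $M_P$ we use the following theorem of Fintushel \cite{Fintushel}, combined with work of Pao \cite{Pao} and the Poincar\'e conjecture \cite{MT}.

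\begin{theorem}\label{thm:Fintushel}
A closed simply connected $4$-manifold with a non-trivial smooth circle action is diffeomorphic to a connected sum of copies of $S^4$, $S^2\times S^2$, $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}{}^2$.
\end{theorem}

\begin{lemma}\label{lem:top}
If $P$ has $2n$ points, then $M_P$ is diffeomorphic to $\#_{n-1}(S^2\times S^2)$.
\end{lemma}
\begin{proof}
The fundamental group of the circle bundle is generated by a fibre, which is contractible near a fixed point. So $M_P$ is simply connected. The total space of the bundle is parallelizable, and removing points from a $4$-manifold does not affect $w_2$, so $M_P$ is spin. Its Euler characteristic is the number of fixed points, which is $2n$. Now apply Theorem \ref{thm:Fintushel}.
\end{proof}

\subsection{The metrics}\label{ss:metric}

Let $\chi(r)\in[0,1]$ be a smooth cut-off, equal to $1$ for $r\leq r_0$ and to $0$ for $r\geq2r_0$. For $0<\epsilon<r_0$ define
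$$g_\epsilon=V_\epsilon\, g_S+\epsilon^2V_\epsilon^{-1}\eta^2,\qquad V_\epsilon=1+\frac{\epsilon\chi(r)}{2r},\qquad K=\epsilon^{-1}T,\qquad\rho=\epsilon+r.$$
The group $G$ preserves $g_\epsilon$ and sends $K$ to $\pm K$. We have $|K|\leq1$, and $\rho$ is $1$-Lipschitz. From now on, constants depend on the configuration but not on $\epsilon$.

We compare $g_\epsilon$ with the two models. In normal coordinates, $g_S=|dx|^2+r^2f(r^2)(|dx|^2-dr^2)$ for a smooth function $f$. So on $\{r\leq r_0\}$,
$$g_\epsilon-g_{\TN,\epsilon}=\Big(r^2+\frac{\epsilon r}{2}\Big)f(r^2)\big(|dx|^2-dr^2\big).$$
In particular $g_\epsilon$ is smooth on $M_P$. The $j$-th covariant derivatives of $x$ and $r$ with respect to $g_{\TN,\epsilon}$ are $O(\rho^{1-j})$. Hence, with respect to that metric,
\begin{equation}\label{eq:inner}
|\nabla^j(g_\epsilon-g_{\TN,\epsilon})|\leq C_j\rho^{2-j}\qquad\text{on }\{r\leq r_0\}.
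\end{equation}

Next take a point of $S^3$ with $r\geq\epsilon$, and the ball of radius $r/2$ around it. Since $|\nabla^jF|\leq C_jr^{-2-j}$, in radial gauge over this ball we have $\epsilon\eta=dt+\epsilon A$ and $K=\partial_t$, with $|\nabla^jA|\leq C_j\rho^{-1-j}$. We unwrap the circle, so that $t\in\R$, and call these \emph{product charts}. In them, with respect to $\bar g$,
\begin{equation}\label{eq:outer}
|\nabla^j(g_\epsilon-\bar g)|\leq C_j\,\epsilon\rho^{-1-j}\qquad\text{on }\{r\geq\epsilon\}.
\end{equation}
In both regions $g_\epsilon$ is uniformly equivalent to the model metric.

\begin{lemma}\label{lem:pointwise}
Let $E_\epsilon=\Ric(g_\epsilon)-Q(g_\epsilon)$. For all $j\geq0$ we have, on $(M_P,g_\epsilon)$,
$$|\nabla^j\Rm|\leq C_j\rho^{-2-j},\qquad|\nabla^jK|\leq C_j\rho^{-j},\qquad|\nabla^jE_\epsilon|\leq C_j\rho^{-j}\min\{1,\epsilon\rho^{-3}\}.$$
\end{lemma}
\begin{proof}
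The first two bounds hold in each model, and \eqref{eq:inner} and \eqref{eq:outer} transfer them to $g_\epsilon$. As $g_{\TN,\epsilon}$ is Ricci-flat, \eqref{eq:inner} and the bounds on $K$ give $|\nabla^jE_\epsilon|\leq C_j\rho^{-j}$ for $r\leq r_0$. As $\Ric(\bar g)=Q(\bar g)$, \eqref{eq:outer} gives $|\nabla^jE_\epsilon|\leq C_j\epsilon\rho^{-3-j}$ for $r\geq\epsilon$. Where only one of these two estimates applies, it is the stronger one up to a constant.
\end{proof}

\subsection{Weighted norms}\label{ss:norms}

For $y\in M_P$ define $\phi_y(v)=\exp_y(\kappa\rho(y)v)$ on the ball $B_2\subset T_yM_P\cong\R^4$. By Lemma \ref{lem:pointwise} we can fix a small $\kappa>0$, independent of $y$ and $\epsilon$, with the following properties.
\begin{itemize}
\item The map $\phi_y$ is an immersion, and $\rho$ is comparable to $\rho(y)$ on its image.
\item The metric $\rho(y)^{-2}\phi_y^*g_\epsilon$ is uniformly equivalent to the Euclidean one.
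\item This metric and the vector field $\rho(y)\phi_y^*K$ are uniformly bounded with all derivatives.
\end{itemize}
We do not need $\phi_y$ to be injective, so the collapse causes no difficulty. Fix $\alpha\in(0,1)$. For a covariant tensor $u$ of rank $d$ put
$$\|u\|_{k,\nu}=\sup_y\,\rho(y)^{\nu-d}\,\|\phi_y^*u\|_{C^{k,\alpha}(B_1)}.$$
Thus $|u|\leq C\rho^{-\nu}\|u\|_{k,\nu}$. We use the weight $3/4$ for the unknowns and $11/4$ for the equations. The function $\rho^{11/4}\min\{1,\epsilon\rho^{-3}\}$ is largest at $\rho=\epsilon^{1/3}$, so
\begin{equation}\label{eq:error}
\|E_\epsilon\|_{0,11/4}\leq C\epsilon^{11/12}.
\end{equation}
If $\mathcal D$ is $L_{g_\epsilon}$ or $\Box_{g_\epsilon}$, the interior Schauder estimates in the charts $\phi_y$ give
\begin{equation}\label{eq:schauder}
\|u\|_{2,3/4}\leq C\big(\|\mathcal Du\|_{0,11/4}+\sup\rho^{3/4}|u|\big).
\end{equation}

\section{The linearized equations}\label{sec:linear}

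We first find the kernels of $L$ and $\Box$ on the model spaces, in \S\ref{ss:kernels}. In \S\ref{ss:uniform} we deduce estimates on $M_P$ which are uniform in $\epsilon$.

\subsection{Kernels on the model spaces}\label{ss:kernels}

The eigenvalues of the Laplacian on functions on $S^3$ are $j(j+2)$ for $j\geq0$. What matters below is that $4$ is not one of them.

\begin{lemma}\label{lem:product}
Let $h$ be a symmetric $2$-tensor and $W$ a $1$-form on $S^3\times\R$, both independent of $t$.
\begin{itemize}
\item[(a)] If $L_{\bar g}h=c\bar g$ for a constant $c$, then $c=0$ and $h$ is a constant multiple of $dt^2-g_S$.
\item[(b)] If $\Box_{\bar g}W=0$ and $W$ is invariant under $(y,t)\mapsto(\gamma y,\det(\gamma)t)$ for all $\gamma\in\Gamma$, then $W=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Write $h=s+\sigma g_S+a\otimes dt+dt\otimes a+\varphi\,dt^2$, where $s$ is a trace-free tensor on $S^3$. On such tensors $\Delta_L=\nabla^*\nabla+6$. The bracket in \eqref{eq:L} equals $s+(\sigma+\varphi)g_S$. So the equation becomes
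$$\Delta\varphi=2c,\qquad\Delta a=0,\qquad\nabla^*\nabla s+2s=0,\qquad\Delta\sigma-4(\sigma+\varphi)=2c,$$
with $\Delta$ the Hodge Laplacian. Integrating the first equation shows that $c=0$ and $\varphi$ is constant. The next two give $a=0$ and $s=0$. The last says that $\Delta(\sigma+\varphi)=4(\sigma+\varphi)$, so $\sigma=-\varphi$.

(b) Write $W=b+\psi\,dt$. Then $\Delta\psi=0$, so $\psi$ is constant, and it vanishes by condition (i) of \S\ref{ss:config}. Also $\nabla^*\nabla b=2b$, that is, $\Delta b=4b$. Applying $d^*$ shows that $d^*b=0$. Therefore $2\|\delta^*b\|_{L^2}^2=\langle\nabla^*\nabla b-2b,b\rangle_{L^2}=0$, and $b$ is dual to a Killing field. At $p\in P$, both $b$ and $*db$ are fixed by $\Gamma_p^+$, so they vanish at $p$ by condition (ii). A Killing field is determined by its $1$-jet at a point, so $b=0$.
\end{proof}

\noindent The corresponding statement on Taub--NUT space is proved in Appendix \ref{app:TN}.

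\begin{lemma}\label{lem:TN}
Let $h$ be a symmetric $2$-tensor and $W$ a $1$-form on $(\R^4,g_{\TN})$, both $O(r^{-3/4})$ at infinity. Let $H\subset SO(3)$ be a subgroup with no non-zero fixed vector.
\begin{itemize}
\item[(a)] If $\Delta_Lh=0$ and $h$ is invariant under all lifts of elements of $H$ which preserve $\eta$, then $h=0$.
\item[(b)] If $\nabla^*\nabla W=0$, then $W=0$.
\end{itemize}
\end{lemma}

\subsection{Uniform estimates}\label{ss:uniform}

Lemma \ref{lem:product}(a) shows that we should impose one linear condition on $h$, and treat $c$ as an unknown. Let $\mathcal X$ be the space of pairs $(h,c)$, where $c\in\R$ and $h$ is a $G$-invariant symmetric $2$-tensor of class $C^{2,\alpha}$ such that
\begin{equation}\label{eq:normal}
\int_{\{r\geq2r_0\}\subset S^3}h(K,K)\,\mathrm{dvol}_{g_S}=0.
\end{equation}
Give it the norm $\|h\|_{2,3/4}+|c|$. Let $\mathcal Y$ be the space of $G$-invariant symmetric $2$-tensors of class $C^{0,\alpha}$, with the norm $\|\cdot\|_{0,11/4}$. Define $\mathcal L:\mathcal X\to\mathcal Y$ by
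$$\mathcal L(h,c)=L_{g_\epsilon}h-c\,g_\epsilon.$$

\begin{proposition}\label{prop:linear}
There is a constant $C$ such that the following hold for all small $\epsilon$.
\begin{itemize}
\item[(a)] $\mathcal L$ is an isomorphism and $\|\mathcal L^{-1}\|\leq C$.
\item[(b)] $\|W\|_{2,3/4}\leq C\|\Box_{g_\epsilon}W\|_{0,11/4}$ for every $G$-invariant $1$-form $W$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The operator $\frac12\nabla^*\nabla+1$ is invertible and commutes with $G$, and it differs from $L_{g_\epsilon}$ by terms of order zero. So $L_{g_\epsilon}$ has index $0$ on invariant tensors. We have added one variable and one constraint, so $\mathcal L$ has index $0$ too. It thus suffices to prove $\|(h,c)\|\leq C\|\mathcal L(h,c)\|$.

Suppose this fails. Then there are $\epsilon_i\to0$ and $(h_i,c_i)\in\mathcal X$ of norm $1$ with $\|\mathcal L(h_i,c_i)\|\to0$. We pass to subsequences freely.

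Consider first compact subsets of $S^3\setminus P$. In the product charts, $g_{\epsilon_i}\to\bar g$ smoothly by \eqref{eq:outer}, and the changes of gauge between charts tend to the identity. The $h_i$ are independent of $t$ and bounded in $C^{2,\alpha}$. So $c_i\to c$ and $h_i\to h$ in $C^2_{\mathrm{loc}}$, where $h$ is a $t$-independent tensor on $(S^3\setminus P)\times\R$ with
$$L_{\bar g}h=c\bar g,\qquad|h|\leq Cr^{-3/4}.$$
Cutting off a test tensor at distance $\tau$ from $P$ produces an error $O(\tau^{-2}\tau^{3-3/4})$, which tends to $0$ with $\tau$. So the equation holds weakly over all of $S^3$, and $h$ is smooth. Lemma \ref{lem:product}(a) and \eqref{eq:normal} now give $c=0$ and $h=0$.

Since $c_i\to0$, we have $\|L_{g_{\epsilon_i}}h_i\|_{0,11/4}\to0$ and $\|h_i\|_{2,3/4}\to1$. By \eqref{eq:schauder} there are points $y_i$ at which $\rho^{3/4}|h_i|$ is bounded below. By the previous paragraph $\rho_i=\rho(y_i)\to0$, and we may assume that the $y_i$ approach a single point $p\in P$. Consider the metrics $\rho_i^{-2}g_{\epsilon_i}$ and the tensors $\tilde h_i=\rho_i^{3/4-2}h_i$. In these metrics $|\tilde h_i|\leq C(\rho/\rho_i)^{-3/4}$, with corresponding local $C^{2,\alpha}$ bounds, and $|\tilde h_i|(y_i)$ is bounded below. The terms of \eqref{eq:L} involving $K$ acquire a factor $\rho_i^2$, so $\Delta_L\tilde h_i\to0$ locally uniformly. There are two cases.
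\begin{itemize}
\item Suppose $\rho_i/\epsilon_i\to\infty$. By \eqref{eq:outer}, in the rescaled product charts the metrics converge to the flat metric on $(\R^3\setminus\{0\})\times\R$. The $\tilde h_i$ have a non-zero limit whose components are harmonic functions on $\R^3\setminus\{0\}$ bounded by $C|x|^{-3/4}$. Such functions extend across the origin and tend to $0$ at infinity, so they vanish. This is a contradiction.
\item Suppose $\rho_i/\epsilon_i$ stays bounded. By \eqref{eq:inner} the metrics converge to a constant multiple of $g_{\TN}$. The $\tilde h_i$ have a non-zero limit which satisfies the hypotheses of Lemma \ref{lem:TN}(a) with $H=\Gamma_p^+$. This is again a contradiction.
\end{itemize}

(b) Apply the same argument to a sequence of $G$-invariant $1$-forms $W_i$ with $\|W_i\|_{2,3/4}=1$ and $\|\Box W_i\|_{0,11/4}\to0$. The limit on the product vanishes by Lemma \ref{lem:product}(b). In the two rescaled limits the operator is $\nabla^*\nabla$. The flat limit is excluded as before, and the Taub--NUT limit by Lemma \ref{lem:TN}(b).
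\end{proof}

\section{Einstein--Weyl structures on $M_P$}\label{sec:solutions}

We solve \eqref{eq:EW} in \S\ref{ss:exist}. Theorems \ref{thm:main} and \ref{thm:sym} are deduced in \S\ref{ss:class} and \S\ref{ss:sym}.

\subsection{Existence}\label{ss:exist}

\begin{theorem}\label{thm:glue}
Fix an admissible configuration. For every sufficiently small $\epsilon>0$ there are a smooth $G$-invariant metric $g$ on $M_P$ and a constant $c>0$ which solve \eqref{eq:EW} with $K=\epsilon^{-1}T$, and satisfy
\begin{equation}\label{eq:close}
\|g-g_\epsilon\|_{2,3/4}+c\leq C\epsilon^{11/12}.
\end{equation}
The resulting Einstein--Weyl structure is strict, and $g$ has positive Ricci curvature.
\end{theorem}
\begin{proof}
For $u=(h,c)\in\mathcal X$ with $h$ pointwise small, put $g=g_\epsilon+h$ and
$$\Phi(u)=\Ric(g)-Q(g)-c\,g+\delta_g^*(\beta_{g_\epsilon}h).$$
This lies in $\mathcal Y$, because $Q$ is unchanged when $K$ is replaced by $-K$. By \eqref{eq:standard} and \eqref{eq:L} we can write
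$$\Phi(u)=E_\epsilon+\mathcal Lu+\mathcal N(u),$$
where $\mathcal N$ vanishes to second order at $0$.

We estimate $\mathcal N$ in the charts $\phi_y$. Let $\tilde h=\rho(y)^{-2}\phi_y^*h$, so that
\begin{equation}\label{eq:chart}
\|\tilde h\|_{C^{2,\alpha}}\leq\rho(y)^{-3/4}\|u\|\leq\epsilon^{-3/4}\|u\|.
\end{equation}
The tensor $\phi_y^*\Phi(u)$ is a smooth function of the point, the $2$-jet of $\tilde h$ and $\rho(y)^2c$. By the properties listed in \S\ref{ss:norms}, the derivatives of this function near $u=0$ are bounded independently of $y$ and $\epsilon$. Taylor's theorem and \eqref{eq:chart} therefore give
$$\|\mathcal N(u)-\mathcal N(u')\|\leq C\epsilon^{-3/4}\big(\|u\|+\|u'\|\big)\|u-u'\|$$
whenever $\epsilon^{-3/4}(\|u\|+\|u'\|)$ is less than a fixed small constant.

Now consider the map $u\mapsto-\mathcal L^{-1}(E_\epsilon+\mathcal N(u))$ on the ball of radius $R\epsilon^{11/12}$ in $\mathcal X$. By \eqref{eq:error} and Proposition \ref{prop:linear}(a), we can fix $R$ so that $0$ is sent into the ball of half this radius. The Lipschitz constant of the map is $O(\epsilon^{11/12-3/4})=O(\epsilon^{1/6})$. So for small $\epsilon$ it is a contraction of the ball, and its fixed point satisfies $\Phi(u)=0$. Since $|h|\leq C\epsilon^{1/6}$, this equation is a quasilinear elliptic system, and $g$ is smooth.

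It remains to remove the gauge term. The $1$-form $W=\beta_{g_\epsilon}h$ is $G$-invariant, and $K$ is Killing for $g$. Applying $\beta_g$ to $\Phi(u)=0$ and using Lemma \ref{lem:bianchi} and \eqref{eq:standard}, we find $\Box_gW=0$. By \eqref{eq:chart}, the coefficients of $\Box_g$ and $\Box_{g_\epsilon}$ in the rescaled charts differ by $O(\epsilon^{1/6})$ in $C^{0,\alpha}$. Proposition \ref{prop:linear}(b) then gives
$$\|W\|_{2,3/4}\leq C\|(\Box_{g_\epsilon}-\Box_g)W\|_{0,11/4}\leq C\epsilon^{1/6}\|W\|_{2,3/4}.$$
Hence $W=0$ for small $\epsilon$, and $(g,c)$ solves \eqref{eq:EW}.

The Killing field $K$ has zeros but does not vanish identically, so it is not parallel. Thus $dK^\flat\not\equiv0$ and the structure is strict. Since $Q(g)(K,K)=0$, Bochner's formula gives
$$c\int_{M_P}|K|^2=\int_{M_P}\Ric(K,K)=\int_{M_P}|\nabla K|^2>0.$$
So $c>0$. As $Q(g)\geq0$, we conclude that $\Ric(g)\geq cg>0$.
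\end{proof}

\begin{remark}\label{rem:collapse}
By \eqref{eq:close} we have $|g-g_\epsilon|\leq C\epsilon^{1/6}$. So as $\epsilon\to0$ the metrics $g$ collapse to the round $S^3$, while at each zero of $K$ the rescaled metrics $\epsilon^{-2}g$ converge to Taub--NUT space.
\end{remark}

\subsection{Classification in the spin case}\label{ss:class}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (a) holds, then by \cite{Gauduchon,Tod} the Gauduchon metric has a non-zero Killing field. Its isometry group is then a compact Lie group of positive dimension and contains a circle, which gives (b). Theorem \ref{thm:Fintushel} shows that (b) implies (c), since a spin manifold has no summand $\mathbb{CP}^2$ or $\overline{\mathbb{CP}}{}^2$.

To see that (c) implies (a), apply Theorem \ref{thm:glue} and Lemma \ref{lem:top} to Example \ref{ex:circle} with $n=k+1$. The ratio $\mathrm{vol}/\mathrm{diam}^4$ of the Gauduchon metric is an invariant of a Weyl structure. By Remark \ref{rem:collapse} it tends to $0$ with $\epsilon$, so infinitely many of these structures are inequivalent.
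\end{proof}

\subsection{Structures with one symmetry}\label{ss:sym}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Apply Theorem \ref{thm:glue} to Example \ref{ex:torus}. By Lemma \ref{lem:top} the manifold is $\#_{2m^2-1}(S^2\times S^2)$. The Gauduchon metric of given volume is unique, so the symmetries of the Weyl structure are exactly the isometries of $g$ which preserve $K$. Let $A$ be the identity component of this compact group.

The group $A$ contains our circle and fixes each of the $4m^2$ zeros of $K$. Its isotropy representation at a zero embeds it in the centralizer $U(2)$ of the Hopf action. So $A$ is the circle, a $2$-torus, or $U(2)$. In the last case the action would have cohomogeneity one, and hence at most two fixed points, which is false.

Suppose that $A$ is a $2$-torus. By Orlik--Raymond \cite{OR}, the orbit space of an effective $2$-torus action on a closed simply connected $4$-manifold is a disc, with the fixed points on its boundary. The group $G$ normalizes $A$, so $\Gamma=G/U(1)$ acts on the boundary circle. The set $P$ spans $\R^4$, so $\Gamma$ is finite and acts faithfully on $P$, and therefore on this circle. Hence $\Gamma$ is cyclic or dihedral, and each of its subgroups has a cyclic subgroup of index at most $2$.

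However, $\Gamma$ contains the product of two dihedral groups of order $2m$, acting on $z$ and $w$ separately. This product has order $4m^2$, and its elements have order at most $2m<2m^2$. This contradiction shows that $A$ is the circle.
\end{proof}

\noindent We have not settled the non-spin case. There the answer must take a different form: a connected sum of five or more copies of $\mathbb{CP}^2$ has circle actions, but violates the inequality of \cite{PPS}. Taub--NUT bubbles only produce spin manifolds in our construction. It is natural to try adding Taub--bolt bubbles, which would require an analogue of Lemma \ref{lem:TN}(a) for that metric.

\appendix

\section{$U(1)$-invariant tensors on Taub--NUT space}\label{app:TN}

Here we prove Lemma \ref{lem:TN}. Part (b) follows from the maximum principle, since $|W|^2$ is subharmonic and tends to $0$. For part (a) we use the well-known reduction of $\Delta_L$ on a hyperk\"ahler $4$-manifold to the Laplacian on anti-self-dual forms \cite{HP,Wang}.

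Orient $\R^4$ so that the parallel forms
$$\omega_a=\eta\wedge dx_a+V*dx_a,\qquad a=1,2,3,$$
are self-dual, where $*$ is the Hodge star of $\R^3$.

\subsection{Anti-self-dual forms}

\begin{lemma}\label{lem:ASD}
Let $\Omega$ be a $U(1)$-invariant anti-self-dual $2$-form on $(\R^4,g_{\TN})$ with $\Delta\Omega=0$ and $|\Omega|=O(r^{-3/4})$. Then $\Omega$ is invariant under every lift of an element of $SO(3)$ which preserves $\eta$.
\end{lemma}
\begin{proof}
Interior estimates in exponential charts of radius comparable to $r$, as in \S\ref{ss:norms}, give $|\nabla\Omega|=O(r^{-7/4})$. The hypersurface $\{r=R\}$ has volume $O(R^2)$. So when we integrate $\langle\Delta\Omega,\Omega\rangle$ by parts over $\{r\leq R\}$, the boundary term is $O(R^{-1/2})$. Letting $R\to\infty$ shows that $d\Omega=0$.

By Cartan's formula $\iota_T\Omega$ is closed. Thus $\iota_T\Omega=d\varphi$ for a smooth invariant function $\varphi$ on $\R^4$, and $\varphi=O(r^{1/4})$ at infinity. Anti-self-duality forces
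$$\Omega=\eta\wedge d\varphi-V*d\varphi\qquad\text{on }\{r>0\}.$$
Since $d\eta=-*dV$ and $V$ is harmonic, $0=d\Omega=-d*d(V\varphi)$. So $V\varphi$ is harmonic on $\R^3\setminus\{0\}$. It is $O(r^{-1})$ at the origin and $O(r^{1/4})$ at infinity, and is therefore a linear combination of $1$ and $r^{-1}$. Hence $\varphi$ depends only on $r$, and the result follows.
\end{proof}

\subsection{Symmetric $2$-tensors}

\begin{proof}[Proof of Lemma \ref{lem:TN}(a)]
The tensor $h$ is $U(1)$-invariant, since the circle consists of lifts of the identity. Its trace is harmonic and tends to $0$, so it vanishes. Viewing $2$-tensors as endomorphisms, we can then write uniquely
$$h=\sum_{a=1}^3\omega_a\circ\Omega_a,$$
with each $\Omega_a$ anti-self-dual, $U(1)$-invariant and $O(r^{-3/4})$. The Lichnerowicz Laplacian commutes with parallel bundle maps and equals the Hodge Laplacian on forms. So $\Delta\Omega_a=0$ for each $a$.

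By Lemma \ref{lem:ASD}, a lift of $\gamma\in H$ preserves each $\Omega_a$, while it rotates the triple $(\omega_1,\omega_2,\omega_3)$ by $\gamma$. The invariance of $h$ therefore says that the $\R^3$-valued form $(\Omega_1,\Omega_2,\Omega_3)$ takes values in the fixed subspace of $H$. This subspace is zero, so $h=0$.
\end{proof}

\end{document}
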